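\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithmic}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\EFX}{\mathrm{EFX}}
\newcommand{\EFL}{\mathrm{EFL}}
\newcommand{\WEFX}{\mathrm{WEFX}}
\newcommand{\bWEFX}{\mathbf{WEFX}}

\begin{document}
\title{{\bfseries The Optimal Approximation of Weighted EFX\\ for Indivisible Goods is $\Theta(n^{-1/3})$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the division of indivisible goods among $n$ agents who have additive valuations and \emph{unequal entitlements}. With equal entitlements, envy-freeness up to any good ($\EFX$) can always be approximated within a constant factor. For its weighted version ($\WEFX$), a constant factor was known only for two agents, and the approximability for three or more agents was open.

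We determine this approximability up to a constant. First, no constant factor is possible: for every $n\ge5$ there is an instance, with only two distinct weights, in which no allocation is better than $(n-3)^{-1/3}$-$\WEFX$. Second, every instance admits a $\frac{1}{90\lceil n^{1/3}\rceil}$-$\WEFX$ allocation, and one can be computed in polynomial time. For small $n$ we prove a separate guarantee of $2/(3+\sqrt{4n+1})$, which raises the known factor for two agents from $1/4$ to $1/3$. Our positive results build on the idea of less-preferred goods, due to Barman, Biswas, Krishnamurthy, and Narahari.
\end{abstract}

\section{Introduction}
The parties to a division often have different entitlements. Heirs may be owed different shares of an estate, and partners may have invested different amounts in a firm. Such situations are modeled by giving each agent a \emph{weight} and comparing bundles by their value per unit of weight; see the survey \cite{suksompong}. Since indivisible goods rule out envy-freeness, a basic task is to find out which of its relaxations survive the introduction of weights.

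Envy-freeness up to \emph{one} good survives: under additive valuations, its weighted version can always be satisfied \cite{chakraborty}. Much less is known about envy-freeness up to \emph{any} good ($\EFX$) \cite{caragiannis}. Its weighted version, $\WEFX$, can fail already for two agents \cite{hsy}. This leads to the question of approximation: what is the largest $\alpha$ such that every instance has an $\alpha$-$\WEFX$ allocation?\footnote{In such an allocation every good is assigned, and every $\WEFX$ comparison holds up to the factor $\alpha$; see Definition~\ref{def:wefx}.} Hajiaghayi, Springer, and Yami \cite{hsy} list the existence of approximate $\WEFX$ allocations as open for all $n\ge3$. To our knowledge, no positive guarantee depending only on $n$ was known for any $n\geq 3$, and no impossibility was known below $0.786$.

Without weights, a constant factor follows from an idea of Barman, Biswas, Krishnamurthy, and Narahari \cite{barman}. In their work on groupwise maximin shares they introduced envy-freeness up to one \emph{less-preferred} good ($\EFL$). The idea is to treat two kinds of goods differently. A very valuable good causes no harm as long as it forms a bundle on its own. Larger bundles are grown only with goods that no agent prefers to what she already has, so one more good can at most double an unenvied bundle. For positive values, the result is an allocation in which every bundle is either a singleton or envied by a factor of at most two.

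We carry this idea over to arbitrary weights. We show that the factor two must then be replaced by a factor of order $n^{1/3}$, and that this factor is enough. The algorithm of \cite{barman} rotates bundles along envy cycles, which does not work when the agents on a cycle have different weights. We replace the rotations by a process of falling prices.

\subsection{Our Contributions}
Let $\alpha^*(n)$ be the supremum of all $\alpha$ such that every instance with $n$ agents, additive valuations, and positive weights has an $\alpha$-$\WEFX$ allocation. We prove that $\alpha^*(n)=\Theta(n^{-1/3})$.
\begin{enumerate}
\item For all $n\ge5$ we have $\alpha^*(n)\le(n-3)^{-1/3}$ (Theorem~\ref{thm:upper}). The instance has $2n-3$ goods, and all agents but one have the same weight.
\item A $\frac{1}{90\lceil n^{1/3}\rceil}$-$\WEFX$ allocation always exists and can be computed in polynomial time (Theorem~\ref{thm:main}). As with $\EFL$, the guarantee holds towards every bundle with two or more goods \emph{without} removing a good from it.
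\item For all $n\ge2$ we have $\alpha^*(n)\ge 2/(3+\sqrt{4n+1})$ (Theorem~\ref{thm:few}). This gives $1/3$ for two agents and at least $1/4$ for up to six agents.
\end{enumerate}

\subsection{Related Work}
Weighted envy-freeness for indivisible goods was studied by Chakraborty et al.~\cite{chakraborty}, who also showed that envy-cycle elimination fails with weights. Hajiaghayi, Springer, and Yami \cite{hsy} proved that $\WEFX$ allocations exist for identical valuations. They gave instances limiting the approximation factor to about $0.786$ for two agents and $0.795$ for three. For two agents and $m$ goods they obtained a factor of order $m^{-1/3}$. Neoh and Teh \cite{neohteh} improved this to $1/4$, answering a question from \cite{suksompong}, and showed that exact $\WEFX$ allocations exist for binary additive valuations. The papers \cite{hsy,neohteh} are the closest to ours.

With equal weights, $1/2$-$\EFX$ allocations exist even for subadditive valuations \cite{plaut}. For additive valuations the factor was raised to $0.618$ in \cite{amanatidis,farhadi}, and a recent preprint reports $1/\sqrt2$ \cite{hv}. Theorem~\ref{thm:upper} shows that none of these results has a weighted analogue.

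Besides less-preferred goods, we use three known tools. Letting an agent trade her bundle for a minimal set of unallocated goods is a technique of Chaudhury et al.~\cite{charity}. Pricing a good by its largest rescaled value is standard in market-based algorithms such as that of \cite{bkv}. Our rounding step (Lemma~\ref{lem:round}) is that of Shmoys and Tardos \cite{shmoys} and Budish et al.~\cite{budish}.

\section{Preliminaries and Notation}\label{sec:prelim}
There are $n\ge2$ agents $[n]=\{1,\ldots,n\}$ and $m$ indivisible goods $[m]$. Agent $i$ has a weight $w_i>0$ and a nonnegative additive valuation $v_i$. For any function $f$ on goods we write $f(S):=\sum_{g\in S}f(g)$. A \emph{partial allocation} is a tuple $(X_1,\ldots,X_n)$ of disjoint sets of goods, and its \emph{pool} is $L:=[m]\setminus\bigcup_iX_i$. An \emph{allocation} is a partial allocation with an empty pool.

\begin{definition}[Approximate Weighted $\EFX$ \cite{hsy}]\label{def:wefx}
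Let $\alpha\in(0,1]$. An allocation $(A_1,\ldots,A_n)$ is $\alpha$-$\WEFX$ if, for all agents $i\ne j$ and all goods $g\in A_j$,
\[
\frac{v_i(A_i)}{w_i}\ \ge\ \alpha\,\frac{v_i(A_j\setminus\{g\})}{w_j}.
\]
\end{definition}

In the proofs of our positive results we make three assumptions, without loss of generality.
\begin{itemize}
\item We have $m>n$. Otherwise, the goods can be given to distinct agents.
\item The largest weight is $1$. We fix an agent $h$ with $w_h=1$.
\item All values $v_i(g)$ are positive. Otherwise, add $\eta>0$ to every value and let $\eta\to0$. There are finitely many allocations, so one of them works for arbitrarily small $\eta$, and our guarantees are weak inequalities. (The proof of Theorem~\ref{thm:main} gives an explicit $\eta$.)
\end{itemize}

Each agent $i$ will have a \emph{level} $u_i>0$, which is the value per unit of weight that we promise her. The levels determine \emph{bids} and \emph{prices}:
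\[
b_i(g):=\frac{v_i(g)}{u_i},\qquad p(g):=\max_{i\in[n]}b_i(g).
\]
A bundle $S$ keeps the promise to $i$ exactly when $b_i(S)\ge w_i$. As $b_i$ is a positive multiple of $v_i$, the comparisons of agent $i$ may be checked with $b_i$ in place of $v_i$. We will often use the following \emph{monotonicity}: raising $u_i$ lowers the bids of $i$, leaves all other bids unchanged, and raises no price.

\section{$\bWEFX$ Admits No Constant Approximation}\label{sec:upper}
In the instance below, one agent has a very small weight. The other agents object if she receives two goods. At the same time, nearly all the goods that she values are forced into one bundle.

\begin{theorem}\label{thm:upper}
For every $n\ge5$ there is an instance with $n$ agents, $2n-3$ goods, and additive valuations that has no $\alpha$-$\WEFX$ allocation for any $\alpha>(n-3)^{-1/3}$.
\end{theorem}

\begin{proof}
Let $t:=(n-3)^{1/3}>1$. Agents $1,\ldots,n-1$ have weight $1$, and agent $n$ has weight $t^{-2}$. There are $n-2$ \emph{large} goods and $n-1$ \emph{small} goods $s_1,\ldots,s_{n-1}$.
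\begin{itemize}
\item Agent $k<n$ values each large good at $1$, the good $s_k$ at $1/t$, and the other small goods at $0$.
\item Agent $n$ values each small good at $1/t$ and each large good at $0$.
\end{itemize}
Suppose that $(A_1,\ldots,A_n)$ is $\alpha$-$\WEFX$ with $\alpha>1/t$.

First, every large good forms a bundle on its own. Indeed, some agent $k<n$ has no large good, so $v_k(A_k)/w_k\le1/t$. If a bundle $A_j$ contained a large good and another good $g$, then $v_k(A_j\setminus\{g\})/w_j\ge1$, which would give $\alpha\le1/t$.

Second, $|A_n|\le1$. Otherwise, $A_n$ contains a small good $s_k$ and another good $g$. Agent $k$ has at most one large good and does not have $s_k$, so $v_k(A_k)/w_k\le1$. But $v_k(A_n\setminus\{g\})/w_n\ge t$, which again gives $\alpha\le1/t$.

Since $2n-3>n$, some bundle has at least two goods. It consists of small goods and is not $A_n$. Hence agent $n$ must have positive value, so $A_n$ is a single small good. The large goods are therefore the bundles of $n-2$ of the first $n-1$ agents, and the remaining agent $j<n$ has the other $n-2$ small goods. For $g\in A_j$ we get
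\[
\frac{v_n(A_n)}{w_n}=t,\qquad \frac{v_n(A_j\setminus\{g\})}{w_j}=\frac{n-3}{t}=t^2 .
\]
Thus $\alpha\le1/t$, a contradiction.
\end{proof}

The zero values play no essential role. For a fixed $\alpha>1/t$, each of the finitely many allocations strictly violates some comparison, and it still does so if all zeros are replaced by a sufficiently small positive number. Hence the bound $\alpha^*(n)\le(n-3)^{-1/3}$ also holds if only positively valued goods may be removed in Definition~\ref{def:wefx}.

\section{An Asymptotically Optimal Algorithm for $\bWEFX$}\label{sec:main}
We now match Theorem~\ref{thm:upper} up to a constant. Throughout this section, $K:=\lceil n^{1/3}\rceil$.

\begin{theorem}\label{thm:main}
Every instance with additive valuations and positive weights has an allocation $(A_1,\ldots,A_n)$ such that
\begin{equation}\label{eq:goal}
\frac{v_i(A_j)}{w_j}\ \le\ 90K\,\frac{v_i(A_i)}{w_i}\qquad\text{for all } i\ne j \text{ with } |A_j|\ge2 .
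\end{equation}
In particular, this allocation is $\frac1{90K}$-$\WEFX$. For rational inputs it can be computed in polynomial time.
\end{theorem}

\noindent\textit{Proof outline.}
Section~\ref{sec:state} raises the levels while maintaining a partial allocation, together with fractional claims on goods. Section~\ref{sec:finish} rounds the claims and gives the leftover goods to agents who can take them. Together, the two sections form the complete proof.

\subsection{Raising the Levels}\label{sec:state}
Call a good $g$ \emph{less-preferred} if $b_i(g)\le2w_i$ for every agent $i$, that is, if no agent values it at more than twice what she has been promised. Such a good has price at most $2$. Levels will only rise, so a less-preferred good stays less-preferred. As in \cite{barman}, goods are first offered as singletons, and sets of goods are offered only when the whole pool is less-preferred.

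An agent who holds a much-envied singleton cannot take leftover goods. We call her \emph{frozen} and promise her at most a $1/K$ fraction of the value she holds. Her bids thus overstate her envy by a factor of $K$, and other agents can exploit this slack. However, she may later give up her singleton and lose the slack. An agent who relies on it therefore does not receive a bundle right away. She places a small fractional \emph{claim} on each of many goods, enough of which will remain usable at the end.

Formally, call agent $i$ \emph{heavy} if $w_i\ge1/K$, and \emph{light} otherwise. The \emph{reduced price} of a good is
\[
q(g):=\max\Big(\{p(g)/K\}\cup\{b_j(g): j\text{ is light}\}\Big).
\]
Like prices, reduced prices do not rise when a level is raised.

\begin{definition}[Valid State]\label{def:state}
A \emph{state} consists of levels, a partial allocation $(X_1,\ldots,X_n)$, claims $y_{ig}\ge0$, and a type for each agent. Write $y(g):=\sum_iy_{ig}$. The state is \emph{valid} if each agent $i$ satisfies the conditions of her type, listed below, and condition (G) holds.
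\begin{description}
\item[Frozen:] $i\ne h$, and $X_i=\{g\}$ with $b_i(g)\ge Kw_i$.
\item[Single:] $X_i=\{g\}$ with $b_i(g)=w_i$. If $i$ is heavy, then also $p(g)\le2Kw_i$.
\item[Buyer:] $b_i(X_i)\ge4w_i$ and $p(X_i)\le10Kw_i$. Moreover, $b_i(g)\le w_i$ for all $g\in X_i$.
\item[Claimant:] $X_i=\emptyset$, and $i$ has a set of goods $C_i$ with $b_i(C_i)\ge16K$. Her claims are $y_{ig}=8w_i/b_i(C_i)$ for $g\in C_i$ and $0$ elsewhere. Moreover:
\begin{itemize}
\item[(C1)] every $g\in C_i$ satisfies $b_i(g)\le w_i$ and $q(g)\le2Kb_i(g)$;
\item[(C2)] for every agent $k$, the set $D_{ik}:=\{g\in C_i: b_k(g)>2Kb_i(g)\}$ satisfies $b_i(D_{ik})\le4w_k/K$.
\end{itemize}
\item[(G)] Only claimants have positive claims, and $y(g)\le1$ for all $g$. Every good with $y(g)>0$ is less-preferred, and lies in the pool or in the bundle of a buyer.
\end{description}
\end{definition}

An agent is \emph{open} if she is heavy and not frozen. The open agents, who always include $h$, will receive the leftover goods. Let $\Omega$ denote their total weight. For each agent $i$ define two subsets of the pool:
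\begin{align*}
N_i&:=\{g\in L:\ p(g)\le Kb_i(g)\},\\
E_i&:=\{g\in L:\ q(g)\le Kb_i(g)\ \text{ and }\ y(g)<1/2\}.
\end{align*}
We record a consequence of these definitions:
\begin{equation}\label{eq:pool}
\text{if } b_i(N_i)<8w_i \text{ for all } i, \text{ then }\quad p(L)\le8n\quad\text{and}\quad q(L)\le16K^2 .
\end{equation}
For the first bound, each pool good lies in $N_i$ for any highest bidder $i$, so $p(L)\le\sum_ib_i(N_i)\le 8n$. For the second, a pool good with $q(g)>p(g)/K$ has $q(g)=b_j(g)$ for a light agent $j$, and then $g\in N_j$. Hence
\[
q(L)\le \frac{p(L)}K+\sum_{j\text{ light}}b_j(N_j)\le\frac{8n}K+\frac{8n}K\le16K^2 .
\]

The algorithm uses four rules. Each rule selects an agent $i$ and a good or a set of goods, using the current bids. Agent $i$ then returns her old bundle to the pool, withdraws her old claims, raises her level, and takes on the stated type. The claims of other agents are not touched.
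\begin{description}
\item[R1.] Applies if $b_i(g)>2Kw_i$ for some $i\ne h$ and $g\in L$. Double $u_i$, and make $i$ frozen with $X_i=\{g\}$.
\item[R2.] Applies if some $g\in L$ is not less-preferred. Among the agents $i$ with $b_i(g)>2w_i$, select one with the largest bid for $g$. Set $u_i:=v_i(g)/w_i$, and make $i$ single with $X_i=\{g\}$.
\item[R3.] Applies if $b_i(N_i)\ge8w_i$ for some $i$. Select an inclusion-minimal set $B\subseteq N_i$ with $b_i(B)\ge8w_i$. Double $u_i$, and make $i$ a buyer with $X_i=B$.
\item[R4.] Applies if $b_i(E_i)\ge32K$ for some $i$. Select $C_i:=E_i$. Double $u_i$, and make $i$ a claimant with the set $C_i$.
\end{description}

\begin{lemma}\label{lem:alg}
Algorithm~\ref{alg:main} terminates, in polynomial time for rational inputs, and returns a valid state. In this state, either there are no claimants or $\Omega\le2K^2$. Furthermore, the state has one of the following two properties.
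\begin{description}
\item[Stable:] $b_i(N_i)<8w_i$ and $b_i(E_i)<32K$ for every agent $i$.
\item[Crowded:] $\Omega\ge K^2$, and there is a set $L^*\subseteq L$ with $p(L\setminus L^*)\le30K^3$ and $b_k(L^*)\le2K$ for all $k\ne h$.
\end{description}
\end{lemma}

\begin{algorithm}[ht]
\caption{Finding a Stable or Crowded State}\label{alg:main}
\begin{algorithmic}[1]
\STATE In any order ending with $h$, let each agent $i$ pick her favorite remaining good $g_i$. Set $X_i=\{g_i\}$, and set all claims to zero.
\STATE Make each $i\ne h$ frozen with $u_i=v_i(g_i)/(Kw_i)$. Make $h$ single with $u_h=v_h(g_h)$.
\STATE \textbf{Phase 1:} As long as one of R1, R2, R3 applies, apply the first one that does.
\STATE \textbf{Phase 2:}
\LOOP
\IF{R1 applies}
\STATE Apply R1.
\ELSIF{$\Omega\ge K^2$}
\STATE Return the state.\label{line:crowded}
\ELSIF{one of R2, R3, R4 applies}
\STATE Apply the first one that does.
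\ELSE
\STATE Return the state.\label{line:stable}
\ENDIF
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{proof}
\emph{Validity.} Agent $h$ picks last, so initially $b_i(g_h)\le b_i(g_i)=Kw_i\le K$ for all $i\ne h$. Also $b_h(g_h)=1$. Hence the initial state is valid.

Suppose that a rule selects agent $i$ in a valid state. By monotonicity, every other agent still satisfies the conditions of her type. It remains to check (G) and the conditions for $i$. Write $b_i^-$ for her bids before the step. Note that a rule is used only when no earlier rule applies.
\begin{itemize}
\item In R1, the new bid is $b_i(g)>Kw_i$. The good $g$ was not less-preferred, so it carries no claims, and (G) is preserved.

\item In R2, (G) is preserved for the same reason, and the new bid is $b_i(g)=w_i$. Suppose that $i$ is heavy, and let $j\ne i$. We must show that $b_j(g)\le2Kw_i$. If $b_j(g)\le2w_j$, this follows from $w_j\le1\le Kw_i$. Otherwise, we use the fact that R1 did not apply. If $i\ne h$, the choice of $i$ gives $b_j(g)\le b_i^-(g)\le2Kw_i$. If $i=h$, then $j\ne h$ and $b_j(g)\le2Kw_j\le2Kw_h$.

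\item In R3, all pool goods were less-preferred, so $b_i^-(g)\le2w_i$ for $g\in B$. By minimality, $8w_i\le b_i^-(B)\le10w_i$. Since $B\subseteq N_i$, its price was at most $10Kw_i$. Halving the bids of $i$ gives the conditions for a buyer. Condition (G) is preserved because buyers may hold claimed goods.

\item In R4, all goods of $C_i$ are less-preferred. Halving the bids of $i$ gives $b_i(C_i)\ge16K$ and (C1). Each new claim is at most $8/(16K)\le1/2$, and it is placed on a pool good with $y(g)<1/2$. Hence (G) is preserved. For (C2), note that $D_{ii}=\emptyset$, and let $k\ne i$. In terms of the prices before the step, each $g\in D_{ik}$ satisfies
\[
b_k(g)>2Kb_i(g)=Kb_i^-(g)\ge q(g)\ge p(g)/K .
\]
So $D_{ik}$ was contained in $N_k$. As R3 did not apply, $2Kb_i(D_{ik})\le b_k(D_{ik})<8w_k$.
\end{itemize}

\emph{Termination.} Every step at least doubles the level of the selected agent. Initially $u_i\ge\min_gv_i(g)/(Kw_i)$. In a valid state $b_i([m])\ge w_i$, that is, $u_i\le v_i([m])/w_i$. So agent $i$ is selected at most $\log_2\big(Kv_i([m])/\min_gv_i(g)\big)$ times. Her level is always a power of two times $v_i(g)/w_i$ or $v_i(g)/(Kw_i)$, for some good $g$. Hence all numbers have polynomial size, and each step takes polynomial time.

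\emph{The bound on $\Omega$.} If no rule is applied in Phase 2, there are no claimants. Otherwise, $\Omega<K^2$ at the start of Phase 2, because R1 does not apply at that time. Rule R1 never increases $\Omega$. In Phase 2, the other rules are used only when $\Omega<K^2$, and they increase $\Omega$ by at most $1$. Thus $\Omega\le K^2+1\le2K^2$ at the end.

\emph{The final state.} A state returned in line~\ref{line:stable} is stable, since R3 and R4 do not apply. Consider a state returned in line~\ref{line:crowded}, and let $L^*$ be the set of pool goods that are not less-preferred. If no rule was applied in Phase 2, then $L^*=\emptyset$, and $p(L)\le8n\le 8K^3$ by \eqref{eq:pool}. So assume that a rule was applied, and hence that $\Omega<K^2$ at the start of Phase 2.

Throughout Phase 2, the pool has at most one good that is not less-preferred. Indeed, it has none at the start. A returned bundle contains at most one such good, because buyers hold only less-preferred goods. Rules R1 and R2 remove such a good from the pool, and R3 and R4 are used only when there is none. Hence $|L^*|\le1$. Since R1 does not apply at the end, $b_k(L^*)\le2Kw_k\le2K$ for all $k\ne h$.

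To bound $p(L\setminus L^*)$, classify the goods by their location at the start of Phase 2. At that time, the pool had price at most $8n$ by \eqref{eq:pool}. Heavy buyers are open, so their bundles had total price at most $10K\cdot K^2$. The bundle of each light buyer had price at most $10$. None of these prices has risen since. At most $n$ further goods were held by frozen or single agents, and each of these that ends up in $L\setminus L^*$ has final price at most $2$. Therefore
\[
p(L\setminus L^*)\le8n+10K^3+10n+2n\le30K^3 ,
\]
and the state is crowded.
\end{proof}

\subsection{From the Final State to an Allocation}\label{sec:finish}
We use the following known rounding lemma, and include its short proof.

\begin{lemma}[\cite{shmoys,budish}]\label{lem:round}
Let $z_{ig}\ge0$ satisfy $\sum_iz_{ig}\le1$ for every good $g$, and suppose that $b_i(g)\le w_i$ whenever $z_{ig}>0$. Then one can find in polynomial time disjoint sets $Y_i\subseteq\{g:z_{ig}>0\}$ that cover every good with $\sum_iz_{ig}=1$ and satisfy
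\[
\Big|\,b_i(Y_i)-\sum_gz_{ig}b_i(g)\Big|\le w_i\qquad\text{for all } i .
\]
\end{lemma}

\begin{proof}
For each agent $i$, pour the amounts $z_{ig}$ into consecutive slots of capacity one, in nonincreasing order of $b_i(g)$, splitting an amount when a slot fills up. All her slots except possibly the last are full. This defines a fractional matching between goods and slots. Since the bipartite matching polytope is integral, we can find in its support a matching that covers all full slots and all goods with $\sum_iz_{ig}=1$. Let $Y_i$ consist of the goods matched to the slots of $i$.

Let $f_1,\ldots,f_r$ be the $b_i$-values of the fractional contents of her slots, so that $f_1+\cdots+f_r=\sum_gz_{ig}b_i(g)$ and $f_1\le w_i$. A good matched to slot $s$ has bid at least $f_{s+1}$ if $s<r$, and at most $f_{s-1}$ if $s>1$. Hence $f_2+\cdots+f_r\le b_i(Y_i)\le w_i+f_1+\cdots+f_{r-1}$.
\end{proof}

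\begin{lemma}\label{lem:finish}
Given a state with the properties in Lemma~\ref{lem:alg}, an allocation satisfying \eqref{eq:goal} can be found in polynomial time.
\end{lemma}

\begin{proof}
Throughout the proof, the bids, prices, types, and the sets $L$, $N_i$, $E_i$ refer to the given state. Define \emph{effective bids} by $e_k:=b_k/K$ if $k$ is frozen, and $e_k:=b_k$ otherwise. Then $e_k\le b_k\le p$, and $e_k$ is a positive multiple of $v_k$. It suffices to find an allocation with
\begin{equation}\label{eq:eff}
e_k(A_k)\ge w_k\ \text{ for all } k,\qquad e_k(A_j)\le90Kw_j\ \text{ for all } k\ne j\text{ with }|A_j|\ge2 .
\end{equation}

\emph{Step 1: Discarding unsafe claims.} Call a positive claim $y_{ig}$ \emph{unsafe} if $g\in D_{ik}$ for some open agent $k$. Obtain $y'$ from $y$ by setting the unsafe claims to zero, and write $y'(g):=\sum_iy'_{ig}$.

Let $i$ be a claimant. Then $\Omega\le2K^2$. By (C2), her total bid for the goods on which her claim is unsafe is at most $4\Omega/K\le8K\le b_i(C_i)/2$. Her claims are uniform on $C_i$, so
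\begin{equation}\label{eq:safevalue}
4w_i\le\sum_gy'_{ig}b_i(g)\le8w_i .
\end{equation}
Moreover,
\begin{equation}\label{eq:safeenvy}
e_k(g)\le2Kb_i(g)\qquad\text{for all agents } k \text{ and all goods } g \text{ with } y'_{ig}>0 .
\end{equation}
If $k$ is open, this holds because the claim is not unsafe. Otherwise $k$ is frozen or light, so $e_k(g)\le q(g)$, and (C1) applies.

\emph{Step 2: Rounding.} Define a fractional assignment $z$ of goods to buyers and claimants as follows; entries that are not mentioned are zero.
\begin{itemize}
\item If $g\in X_j$ for a buyer $j$, let $z_{jg}=1-y'(g)/2$, and let $z_{ig}=y'_{ig}/2$ for each claimant $i$.
\item If $g\in L$ and $y'(g)\ge1/2$, let $z_{ig}=y'_{ig}/y'(g)$ for each claimant $i$.
\item If $g\in L$ and $y'(g)<1/2$, let $z_{ig}=y'_{ig}$ for each claimant $i$.
\end{itemize}
Goods of the first two kinds are fully assigned. By (G), a buyer keeps at least half of each of her goods, and a claimant $i$ has $y'_{ig}/2\le z_{ig}\le2y'_{ig}$ for all $g$. By validity, $b_i(g)\le w_i$ whenever $z_{ig}>0$. Apply Lemma~\ref{lem:round} to obtain sets $Y_i$ for the buyers and claimants. For frozen and single agents, put $Y_i:=X_i$.

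A buyer $j$ has $b_j(Y_j)\ge2w_j-w_j=w_j$. She also has $Y_j\subseteq X_j$, so $p(Y_j)\le10Kw_j$. By \eqref{eq:safevalue}, the fractional value of a claimant $j$ lies between $2w_j$ and $16w_j$. Hence $w_j\le b_j(Y_j)\le17w_j$, and \eqref{eq:safeenvy} gives $e_k(Y_j)\le34Kw_j$ for all $k$. Together with the conditions on frozen and single agents, this shows that $e_k(Y_k)\ge w_k$ for all $k$, and that
\begin{equation}\label{eq:base}
e_k(Y_j)\le34Kw_j\qquad\text{for all } k,\text{ whenever } j \text{ is open or } |Y_j|\ge2 .
\end{equation}

Let $Z:=[m]\setminus\bigcup_iY_i$ be the set of leftover goods. Every $g\in Z$ lies in $L$ and has $y'(g)<1/2$. We will partition $Z$ into sets $Z_j$, one for each open agent $j$, such that
\begin{equation}\label{eq:extra}
b_k(Z_j)\le56Kw_j\qquad\text{for all } k\ne j .
\end{equation}
Put $A_j:=Y_j\cup Z_j$ for open agents and $A_j:=Y_j$ for the others. Then \eqref{eq:base} and \eqref{eq:extra} yield \eqref{eq:eff}.

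\emph{Step 3: Leftover goods in a crowded state.} Assign the goods of $Z\setminus L^*$ one at a time, each to an open agent $j$ whose current set satisfies $p(Z_j)\le30Kw_j$. Such an agent always exists, since otherwise the goods assigned so far would have total price above $30K\Omega\ge30K^3$. By the proof of Lemma~\ref{lem:alg}, we may take $L^*$ to be the set of pool goods that are not less-preferred. So each assigned good has price at most $2\le2Kw_j$, and in the end $p(Z_j)\le32Kw_j$. Finally, add $Z\cap L^*$ to $Z_h$. This increases $b_k(Z_h)$ by at most $2K$ for each $k\ne h$. Thus \eqref{eq:extra} holds.

\emph{Step 4: Leftover goods in a stable state.} First consider a good $g\in Z$ with $y(g)\ge1/2$. Since $y'(g)<1/2$, some claim $y_{ig}$ is unsafe. By (C1), there is then an open agent $j$ with
\[
b_j(g)>2Kb_i(g)\ge q(g)\ge p(g)/K ,
\]
so $g\in N_j$. Put $g$ into $Z_j$ for one such $j$. The goods that $j$ receives in this way have total price at most $p(N_j)\le Kb_j(N_j)\le8Kw_j$.

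Add the remaining set $U:=\{g\in Z: y(g)<1/2\}$ to $Z_h$. For any agent $k$, each $g\in U\setminus E_k$ satisfies $b_k(g)<q(g)/K$. By stability and \eqref{eq:pool},
\[
b_k(U)\le b_k(E_k)+\frac{q(L)}K\le32K+16K=48Kw_h .
\]
Thus \eqref{eq:extra} holds in this case as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For positive values, run Algorithm~\ref{alg:main} and apply Lemma~\ref{lem:finish} to its output. Existence for nonnegative values follows as in Section~\ref{sec:prelim}.

To handle zero values in polynomial time, scale the values to integers, and let $Q$ be a common denominator of the weights. Add $\eta:=1/(91KmQ)$ to every value and solve the resulting instance. For $i\ne j$ with $|A_j|\ge2$, the original values then satisfy
\[
w_iv_i(A_j)\le90Kw_j\big(v_i(A_i)+m\eta\big)<90Kw_jv_i(A_i)+1/Q .
\]
Both $w_iv_i(A_j)$ and $90Kw_jv_i(A_i)$ are integer multiples of $1/Q$, so \eqref{eq:goal} follows.
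\end{proof}

The instance in Theorem~\ref{thm:upper} has $2n-3$ goods, and instances with $m\le n$ have exact $\WEFX$ allocations. So the two theorems also determine the dependence on the number of goods.

\begin{corollary}
We have $\alpha^*(n)=\Theta(n^{-1/3})$. The best factor that can be guaranteed for all instances with at most $m$ goods, and any number of agents, is $\Theta(m^{-1/3})$.
\end{corollary}

\section{Better Guarantees for Few Agents}\label{sec:few}
The constant in Theorem~\ref{thm:main} is large. A simpler argument, without frozen agents or claims, has a worse exponent but gives a much better factor for small $n$. We make no claim about running time here.

\begin{theorem}\label{thm:few}
Let $\lambda:=(3+\sqrt{4n+1})/2$. Every instance with $n\ge2$ agents, additive valuations, and positive weights has a $\frac1\lambda$-$\WEFX$ allocation.
\end{theorem}

\begin{proof}
Note that $\lambda=3+(n-2)/\lambda$. Consider a partial allocation $(X_1,\ldots,X_n)$ with nonempty bundles, together with a level $u_h>0$. For $i\ne h$, let $u_i:=v_i(X_i)/w_i$. Call this a \emph{configuration} if
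\begin{itemize}
\item[(a)] $p(X_i\setminus\{g\})\le\lambda w_i$ for all $i\ne h$ and $g\in X_i$, and
\item[(b)] $b_h(X_h)\ge1$, and every $g\in X_h$ satisfies $b_h(g)=p(g)$ and $b_i(g)\le w_i$ for all $i\ne h$.
\end{itemize}
A configuration exists: let each agent in turn pick her favorite remaining good, with $h$ last, and take $u_h$ small enough. For a fixed partial allocation, the admissible values of $u_h$ form a closed subset of $(0,\infty)$ that is bounded above. Hence there is an \emph{optimal} configuration, which maximizes $\sum_{i\ne h}u_i$ and, subject to this, maximizes $u_h$.

Let $T_i:=\{g\in L: p(g)\le\lambda b_i(g)\}$. In every optimal configuration, each agent $i\ne h$ satisfies
\begin{equation}\label{eq:few}
b_i(g)\le w_i\ \text{ for all } g\in L,\qquad\text{and}\qquad b_i(T_i)\le w_i .
\end{equation}
Otherwise, replace $X_i$ by a pool good $g$ with $b_i(g)>w_i$, or by a minimal set $B\subseteq T_i$ with $b_i(B)>w_i$. In the second case, $p(B\setminus\{g\})\le\lambda b_i(B\setminus\{g\})\le\lambda w_i$ for all $g\in B$. The replacement raises $u_i$ and, by monotonicity, preserves (a) and (b). This contradicts optimality.

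Fix an optimal configuration, and let $S$ be the set of goods in $L\cup X_h$ for which $h$ is the unique highest bidder. Then $b_h(S)\le1$. Otherwise, by \eqref{eq:few} and (b), we could replace $X_h$ by $S$ and raise $u_h$ slightly.

Starting from $S$, add goods of $X_h\setminus S$ one at a time for as long as the total bid of $h$ is below $1$. Replace $X_h$ by the resulting set. This gives a configuration with the same levels, so it is again optimal and satisfies \eqref{eq:few}. From now on, $X_h$, $L$, and $T_i$ refer to this configuration.

Let $i\ne h$. Apart from the last added good, if any, $X_h$ has price at most $1$. Agent $i$ bids at most $w_i\le1$ for that good, so $b_i(X_h)\le2$. Since $S\subseteq X_h$, every pool good has a highest bidder other than $h$. In particular, every $g\in L\setminus T_i$ has a highest bidder $j\notin\{i,h\}$, and then $g\in T_j$. By \eqref{eq:few},
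\[
b_i(L)\le b_i(T_i)+\frac{p(L\setminus T_i)}\lambda\le1+\frac1\lambda\sum_{j\notin\{i,h\}}b_j(T_j)\le1+\frac{n-2}\lambda .
\]
Put $A_h:=X_h\cup L$, and $A_j:=X_j$ for $j\ne h$. Then $b_i(A_h)\le\lambda=\lambda w_h$ for all $i\ne h$. By (a), $b_i(A_j\setminus\{g\})\le\lambda w_j$ for all $i$, all $j\ne h$, and all $g\in A_j$. Since $b_i(A_i)\ge w_i$ for every agent $i$, the allocation is $\frac1\lambda$-$\WEFX$.
\end{proof}

\section{Conclusion and Future Work}
With unequal entitlements, the best approximation of $\EFX$ for additive goods is of order $n^{-1/3}$, and this order can be reached in polynomial time. The separation of singletons from bundles of less-preferred goods, which yields a constant factor for equal entitlements, thus also leads to the optimal order for arbitrary entitlements.

We have not tried to optimize the constant $90$, and the exact value of $\alpha^*(n)$ is unknown even for $n=2$. Another question concerns the ratio $\rho$ between the largest and the smallest weight. Every $\alpha$-$\EFX$ allocation is $(\alpha/\rho)$-$\WEFX$, and the instance of Theorem~\ref{thm:upper} has $\rho=t^2$. So, for unbounded $n$, the best factor lies between the orders $\rho^{-1}$ and $\rho^{-1/2}$; we leave this gap open. Finally, it would be interesting to know whether Theorem~\ref{thm:main} can be combined with weighted envy-freeness up to one good.

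\end{document}
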